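\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[The Erd\H{o}s--de Bruijn--Kingman conjecture for typical states]
{On the Erd\H{o}s--de Bruijn--Kingman conjecture for typical states of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, de Bruijn and Kingman conjectured that the probabilities of return of an aperiodic Markov chain to a given state have bounded variation. Ibragimov disproved this, and Gomilko and Tomilov showed that it fails generically. We prove that the conjecture is true on average over the states, with an absolute constant: every finite stochastic matrix satisfies
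\[
\sum_x\sum_{n\ge0}|P^{n+1}(x,x)-P^n(x,x)|\le C\sum_x\frac1{P(x,x)}.
\]
The same inequality holds in expectation for a walk in an arbitrary stationary environment on a countable group. In particular, the conjecture is true for every aperiodic random walk on every countable group. If the holding probabilities are bounded below, the variation has universally bounded moments of each order $p<2$, but not of any order $p>2$. A continuous-time version is also obtained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $P$ be the transition matrix of a Markov chain and let $x$ be one of its states. The numbers
\[
b_n(x)=P^n(x,x),\qquad n\ge0,
\]
form a renewal sequence, and every renewal sequence arises in this way; see \cite[Ch.~1]{Kingman}. If $F$ is the generating function of the time of first return to $x$, then $\sum_n b_n(x)z^n=1/(1-F(z))$. This paper is about the total variation
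\begin{equation}\label{V}
V(x)=\sum_{n=0}^\infty|b_{n+1}(x)-b_n(x)|.
\end{equation}
In analytic terms, $1+V(x)$ is the sum of the moduli of the Taylor coefficients of $(1-z)/(1-F(z))$. In probabilistic terms, $V(x)$ measures how much the return probabilities oscillate before they settle down.

\subsection{History}
Erd\H{o}s, Feller and Pollard \cite{EFP} deduced from Wiener's lemma that $V(x)<\infty$ when $x$ is aperiodic and has finite mean return time. De Bruijn and Erd\H{o}s \cite{BE} suggested that aperiodicity alone should suffice, and Kingman included the question among the open problems of \cite[\S1.6(iv)]{Kingman}. It later reappeared in Aaronson's work on mixing in infinite ergodic theory \cite{Aa}.

The conjecture is false. Ibragimov \cite{Ibragimov} found an aperiodic $F$ for which $(1-z)/(1-F(z))$ is unbounded in the unit disc, and Hawkes \cite{Hawkes} gave a counterexample in continuous time. Gomilko and Tomilov \cite{GT} showed that essentially no moment condition weaker than a finite mean restores it, and that the counterexamples form a residual set. They also observed that $\sum_n(b_{n+1}-b_n)^2$ is always finite in the aperiodic case.

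These results concern the law of the return time to one state. They leave open whether the conjecture holds for the null recurrent chains that are studied most, such as random walks on groups and in random environments. They also do not say how many states of one chain can be exceptional.

The only general structural hypothesis known to us to settle these questions is reversibility. If $P$ is reversible and $P(x,x)\ge\delta$ for all $x$, then $b_n(x)$ is the moment sequence of a probability measure on $[2\delta-1,1]$, see \cite{Kendall}, and so $V(x)\le1/\delta$. For finite chains without reversibility, the theorems of Dmitriev and Dynkin \cite{DD} on eigenvalues and of Aldous and Shepp \cite{AS} on absorption times show that a persistent oscillation, or an accurate clock, requires many states. They deal with one eigenvalue or one absorption time, whereas \eqref{V} adds up the oscillations of all frequencies on all time scales.

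\subsection{Results}
We prove that the conjecture holds for typical states, with no symmetry assumption. There is an absolute constant $C$ such that every finite stochastic matrix satisfies
\begin{equation}\label{introfin}
\sum_xV(x)\le C\sum_x\frac1{P(x,x)}.
\end{equation}
Thus, in a chain of any size with holding probabilities at least $1/2$, the average of $V$ is at most $2C$.

Since the constant does not depend on the number of states, one may expect \eqref{introfin} to persist for infinite chains in which a typical state makes sense. Our main result, Theorem~\ref{main}, confirms this. For a walk in any stationary environment on a countable group with identity $o$,
\begin{equation}\label{introenv}
\E\,V(o)\le C\,\E\,\frac1{P(o,o)}.
\end{equation}
Nothing is assumed about independence, ellipticity, reversibility or the size of the jumps. For a constant environment we get
\[
\sum_{n=0}^\infty|\mu^{*(n+1)}(o)-\mu^{*n}(o)|\le\frac{C}{\mu(o)}
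\]
for every probability measure $\mu$ on every countable group. It follows that the conjecture of Erd\H{o}s, de Bruijn and Kingman holds in its original form for all aperiodic random walks on countable groups (Corollary~\ref{groups}).

In Section~\ref{lp} we determine how rare the exceptional states are. If all holding probabilities are at least $\delta$, then
\[
\E\,V(o)^p\le C_p\,\delta^{-p},\qquad 1\le p<2,
\]
and no such bound exists for $p>2$. In particular, the largest possible value of $V(x)$ in a chain with $N$ states and holding probabilities at least $1/2$ is $N^{1/2+o(1)}$. We have not been able to decide the case $p=2$. In Section~\ref{pf} we treat continuous time, where no condition on holding is needed.

The proof rests on an alternative. Fix a frequency $\beta$ and a state $x$. If the chain started at $x$ is likely to come back between times $D$ and $1/\beta$, then, on average, oscillations of frequency $\beta$ are damped at rate $\beta^2D$ while the chain is in such states. If it is not likely to come back, then the numbers $b_n(x)$ have a small sum, and, being nonnegative, they cannot oscillate much. For one state this is not enough, since the loops through $x$ may spend their time in states of a different kind. After averaging, however, we can mark three points on each loop and charge the loop to whichever of them is convenient.

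Several tools are borrowed. The averaging is the mass transport principle, see \cite{AL}. The use of unitary dilations for Markov chains is due to Kendall \cite{Kendall}. The resolvent bounds of Section~\ref{aux} have the form of Kato's smoothness estimates \cite{Kato}, and Lemma~\ref{interp} is an inequality of Landau--Kolmogorov type. The example in Section~\ref{lp} uses the same cancellation as the polynomials of \cite[Section~3]{GT}.

\section{Preliminaries and notations}\label{prelim}

We fix two exponents
\[
1<\alpha<\kappa<2,
\]
and write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\alpha$ and $\kappa$. We write $a\asymp b$ if $a\lesssim b\lesssim a$. A \emph{dyadic number} is an integer power of $2$. The standard basis of $\ell^2$ is denoted by $(e_x)$, and a set of states is identified with the corresponding coordinate projection.

Let $P$ be a substochastic matrix on a countable set, and let $(X_n)$ be the associated chain, with law $\mathbf P_x$ when $X_0=x$. After being killed, the chain stays in a cemetery state at which all functions vanish. Put
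\[
\delta(x)=P(x,x),\qquad B_x(t)=\sum_{0\le n\le t}b_n(x),\quad t\ge0.
\]
For a bounded interval $I\subset[0,\infty)$, let $\eta_x(I)$ be the $\mathbf P_x$-probability that $X_n=x$ for some $n\in I$. Stopping at the first such $n$ gives
\begin{equation}\label{first}
\sum_{n\in I}b_n(x)\le\eta_x(I)\,B_x(|I|),
\end{equation}
and hence
\begin{equation}\label{subadd}
B_x(t)\le(1+t/s)\,B_x(s),\qquad s>0,\ t\ge0.
\end{equation}
For any $y$, the sequence $P^n(y,x)$ is the convolution of $b_n(x)$ with the possibly defective law of the hitting time of $x$. Therefore
\begin{equation}\label{offdiag}
\sum_{n=0}^\infty|P^{n+1}(y,x)-P^n(y,x)|\le1+V(x).
\end{equation}

Let $\Gamma$ be a countable group with identity $o$, acting on a probability space $(\Omega,\PP)$ by measure preserving maps. A measurable kernel $K^\omega(x,y)$ on $\Gamma\times\Gamma$ is \emph{covariant} if $K^{g\omega}(gx,gy)=K^\omega(x,y)$ for all $g\in\Gamma$. Covariant functions and subsets of $\Gamma$ are defined in the same way. A \emph{stationary environment} is a covariant substochastic matrix $P=P^\omega$. We usually omit $\omega$, and $\E$ denotes integration with respect to $\PP$. Since $K(o,y)$ has the law of $K(y^{-1},o)$, every covariant $K\ge0$ satisfies the \emph{mass transport principle}
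\begin{equation}\label{mtp}
\E\sum_yK(o,y)=\E\sum_yK(y,o).
\end{equation}

Two special cases are worth noting. If $\Omega$ is a point, we have the random walk $P(x,y)=\mu(x^{-1}y)$ on $\Gamma$. If $P$ is any substochastic matrix on $\Z/N\Z$, we may take $\Gamma=\Omega=\Z/N\Z$ with the uniform measure and $P^\omega(x,y)=P(x-\omega,y-\omega)$. Then $\E$ is the average over the states of $P$.

By an \emph{excessive measure} we mean a covariant function $\pi:\Gamma\to(0,\infty)$ with $\pi P\le\pi$.

\begin{lemma}\label{exc}
If $P$ is a stationary environment and $0<\rho<1$, then $\rho P$ has an excessive measure, after removal of an invariant null set from $\Omega$.
\end{lemma}

\begin{proof}
Put $\pi(y)=\sum_{n\ge0}\sum_x\rho^nP^n(x,y)\ge1$. By \eqref{mtp} we have $\E\pi(o)\le(1-\rho)^{-1}$, so $\pi$ is almost surely finite everywhere. Moreover, $\pi(\rho P)=\pi-1$.
\end{proof}

Suppose that $P$ has an excessive measure $\pi$. By Jensen's inequality $P$ is a contraction of $\ell^2(\pi)$. It is unitarily equivalent to the contraction of $\ell^2(\Gamma)$ with matrix
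\[
T(x,y)=\pi(x)^{1/2}P(x,y)\pi(y)^{-1/2}.
\]
This matrix is covariant and nonnegative, and $T^n(x,x)=b_n(x)$. The adjoint $T^*$ arises in the same way from the reversed environment $\pi(y)P(y,x)/\pi(x)$, which has the same excessive measure and the same return probabilities. Thus every estimate for $T$ in terms of the $b_n(x)$ also holds for $T^*$.

By the Sz.-Nagy theorem \cite[Ch.~I]{NF}, the powers of $T$ are compressions of the powers of a unitary operator. Let $\sigma_x$ be the spectral measure of this operator at $e_x$. It is the probability measure on the unit circle $\T$ with moments $b_n(x)$, and
\begin{equation}\label{dil}
q(T)(x,x)=\int q\,d\sigma_x,\qquad\|q(T)e_x\|^2\le\int|q|^2\,d\sigma_x
\end{equation}
for every rational function $q$ without poles in the closed disc.

Let $0<\beta\le2$ and $\rho=1/(1+\beta)$. Then $1-\rho\asymp\beta$ and
\begin{equation}\label{poisson}
|1-\rho\zeta|^2\asymp\beta^2+|1-\zeta|^2,\qquad\zeta\in\T.
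\end{equation}
The integral of the Poisson kernel $(1-\rho^2)|1-\rho\zeta|^{-2}$ against $\sigma_x$ is at most $2\sum_n\rho^nb_n(x)$. By \eqref{first} this is $\lesssim B_x(1/\beta)$. Hence
\begin{equation}\label{mass}
\int\frac{\beta^2}{\beta^2+|1-\zeta|^2}\,d\sigma_x(\zeta)\lesssim\beta B_x(1/\beta).
\end{equation}

\section{Auxiliary estimates for the resolvents}\label{aux}

In this section $P$ is a stationary environment with an excessive measure $\pi$, and $\delta(x)>0$ for all $x$.

Let $\cB=\{2,1,\frac12,\frac14,\dots\}$. For $\beta\in\cB$ define a dyadic number $D_x(\beta)$ as follows.
\begin{itemize}
\item[(I)] If $B_x(1/\beta)\le2$, it is the largest dyadic number not exceeding $\delta(x)/2$.
\item[(II)] If $B_x(1/\beta)>2$, it is the smallest dyadic $D$ with $2B_x(D)\ge B_x(1/\beta)$.
\end{itemize}
In case (II) we have $1\le D_x(\beta)\le1/\beta$. In both cases
\begin{equation}\label{Dprop}
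\delta(x)/4<D_x(\beta)\le1/\beta,\qquad B_x(1/\beta)\le2B_x(D_x(\beta)).
\end{equation}
In case (II), more than half of the sum $B_x(1/\beta)$ comes from $n>D_x(\beta)/2$. So \eqref{first} gives
\begin{equation}\label{ret}
\eta_x\bigl((D_x(\beta)/2,\,1/\beta]\bigr)\ge1/2.
\end{equation}

The first lemma is the damping estimate described in the introduction.

\begin{lemma}\label{hardy}
Let $\beta\in\cB$, $|z|\le1$, $\beta/2\le|1-z|\le\beta$ and $w>0$, and let $\Pi=\{x:\beta^2D_x(\beta)\ge w\}$. For $\phi\in\ell^2(\Gamma)$ put
\[
f=(I-zT)\phi,\qquad
\cD(\phi)=\|\phi\|^2-\|zT\phi\|^2=2\operatorname{Re}\langle\phi,f\rangle-\|f\|^2.
\]
Then
\begin{equation}\label{hardy1}
w\,\|\Pi\phi\|^2\lesssim\cD(\phi)+\|f\|^2/\beta.
\end{equation}
\end{lemma}

\begin{proof}
We work with $P$ on $\ell^2(\pi)$, so that $\phi=zP\phi+f$. The process
\[
N_n=z^n\phi(X_n)+\sum_{k<n}z^kf(X_k)
\]
is a martingale with increments $z^{n+1}(\phi(X_{n+1})-P\phi(X_n))$. Their conditional variances are at most $v(X_n)$, where $v=|z|^2(P|\phi|^2-|P\phi|^2)$. Since $\pi P\le\pi$, we have $\sum_x\pi(x)v(x)\le\cD(\phi)$. For every integer $t\ge1$ it follows that
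\begin{gather}
\sum_x\pi(x)\,\mathbf E_x|N_t-N_0|^2\le t\,\cD(\phi),\label{m1}\\
\sum_x\pi(x)\,\mathbf E_x\Bigl(\sum_{k<t}|f(X_k)|\Bigr)^2\le t^2\|f\|^2.\label{m2}
\end{gather}

Let $t$ be dyadic, $1\le t\le\max(1,1/\beta)$. For $1\le n\le t$,
\[
|1+z+\dots+z^{n-1}-n|\le n(n-1)\beta/2\le n/2,
\]
so $|z^n-1|\ge n\beta/4$. Start the chain at $x$, and let $\tau$ be the first time in $(t/2,t]$ at which it is at $x$, with $\tau=t$ if there is no such time. If there is one, then
\[
N_\tau-N_0=(z^\tau-1)\phi(x)+\sum_{k<\tau}z^kf(X_k),\qquad|z^\tau-1|\ge t\beta/8.
\]
Optional stopping gives $\mathbf E_x|N_\tau-N_0|^2\le\mathbf E_x|N_t-N_0|^2$. From \eqref{m1}, \eqref{m2} and $t\le2/\beta$ we obtain
\begin{equation}\label{onescale}
\sum_x\pi(x)\,\eta_x((t/2,t])\,|\phi(x)|^2\lesssim\frac1{\beta^2t}\bigl(\cD(\phi)+\|f\|^2/\beta\bigr).
\end{equation}

If $x\in\Pi$ is of type (I), then $\eta_x((1/2,1])=\delta(x)\ge w/\beta^2$. The contribution of these states to \eqref{hardy1} is therefore controlled by \eqref{onescale} with $t=1$. If $x\in\Pi$ is of type (II), then by \eqref{ret} the sum of $\eta_x((t/2,t])$ over dyadic $t$ with $\max(1,w/\beta^2)\le t\le1/\beta$ is at least $1/2$. The sum of $1/(\beta^2t)$ over the same $t$ is at most $2/w$. Summing \eqref{onescale} completes the proof.
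\end{proof}

We now fix a time scale, that is, a dyadic number $M\ge2$. Put
\begin{gather*}
r=1-1/M,\qquad z=re^{i\xi},\quad|\xi|\le\pi,\\
A(\zeta)=\frac1M\sum_{k<M}\zeta^k,\qquad\Theta(\zeta)=1-A(\zeta)^2.
\end{gather*}
On $\T$ we have
\begin{equation}\label{filter}
|A(\zeta)|\le\min\Bigl(1,\frac2{M|1-\zeta|}\Bigr),\qquad
|\Theta(\zeta)|\lesssim\min(1,M|1-\zeta|).
\end{equation}
We write $A$ and $\Theta$ also for the operators $A(T)$ and $\Theta(T)$, and set
\[
R=(I-zT)^{-1},\qquad W=\Theta R.
\]
The factor $\Theta$ removes the frequencies below $1/M$. Note that
\begin{equation}\label{zbound}
1/M\le|1-z|<2,\qquad|1-e^{i\xi}|\le\sqrt2\,|1-z|.
\end{equation}
Hence $[-\pi,\pi]$ is the union of the sets
\[
J_\beta=\{\xi:\beta/2<|1-z|\le\beta\},\qquad\beta\in\cB,\ \beta\ge1/M,
\]
and $J_\beta$ has measure $\lesssim\beta$. For such $\beta$ define
\begin{align*}
w_x=w_x(M,\beta)&=\max\bigl(\beta^2D_x(\beta),\,1/M\bigr),\\
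s_x=s_x(M,\beta)&=\int\min(1,M^2|1-\zeta|^2)\,\frac{\beta^2}{\beta^2+|1-\zeta|^2}\,d\sigma_x(\zeta),
\end{align*}
and let $\Pi_w=\{x:w_x\ge w\}$. Each $w_x$ is a dyadic number in $[1/M,\beta]$.

\begin{cor}\label{kato}
For $w,w'\ge1/M$ and every $x$,
\begin{gather}
\|\Pi_wW\Pi_{w'}\|\lesssim(ww')^{-1/2},\qquad\xi\in J_\beta,\label{k1}\\
\int_{J_\beta}\|\Pi_wWe_x\|^2\,d\xi\lesssim s_x/w.\label{k2}
\end{gather}
The same bounds hold for $W^*$.
\end{cor}

\begin{proof}
We may assume that $w,w'\le\beta$. Inequality \eqref{hardy1} holds with $\Pi=\Pi_w$. For $w>1/M$ this is Lemma~\ref{hardy}, and for $w=1/M$ it follows from $\cD(\phi)\ge(1-r^2)\|\phi\|^2$.

Let $f=\Pi_{w'}f$ be a unit vector and $\phi=Rf$. Then $\cD(\phi)\le2\|\Pi_{w'}\phi\|$, and \eqref{hardy1} gives
\[
w'\|\Pi_{w'}\phi\|^2\lesssim\|\Pi_{w'}\phi\|+1/w'.
\]
Thus $\|\Pi_{w'}\phi\|\lesssim1/w'$. A second application of \eqref{hardy1} yields $w\|\Pi_w\phi\|^2\lesssim1/w'$, which is \eqref{k1} with $R$ in place of $W$. Next,
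\[
(1-z)RA=A-zR(I-T)A,\qquad\|R\|\le M,\qquad\|(I-T)A\|\le2/M.
\]
Therefore $\|R-W\|=\|RA^2\|\le6/\beta$, and \eqref{k1} follows.

To prove \eqref{k2}, put $\rho=1/(1+\beta)$ and $f=(I-\rho T)^{-1}\Theta e_x$. This vector does not depend on $\xi$. By \eqref{dil}, \eqref{poisson} and \eqref{filter} we have $\beta^2\|f\|^2\lesssim s_x$. Also
\[
We_x=R(I-\rho T)f=\frac\rho z\,f+\frac{z-\rho}z\,Rf,
\]
where $|z|\ge1/2$ and $|z-\rho|\le2\beta$. So \eqref{hardy1} gives, for $\xi\in J_\beta$,
\[
\|\Pi_wWe_x\|^2\lesssim\|f\|^2+\frac{\beta^2}w\bigl(\cD(Rf)+\|f\|^2/\beta\bigr).
\]
The function $\cD(Rf)=2\operatorname{Re}\langle Rf,f\rangle-\|f\|^2$ is nonnegative for all $\xi$, and its mean over $[-\pi,\pi]$ is $\|f\|^2$. Integration over $J_\beta$ gives \eqref{k2}. The bounds for $W^*$ follow by passing to the reversed environment and to $\bar z$.
\end{proof}

We shall twice use the following \emph{splitting}. Let $Q_1,Q_2,Q_3\subset\Gamma$, and let $f_1,f_2,f_3$ be real functions on $\Gamma$ taking finitely many values. For a number $c$ and $j\in\{1,2,3\}$, let $Q_i^{c,j}$ be the part of $Q_i$ on which $f_i>c$ if $i<j$, on which $f_i=c$ if $i=j$, and on which $f_i\ge c$ if $i>j$. Sorting the triples $(x_1,x_2,x_3)$ by $\min_if_i(x_i)$, and by the first index at which the minimum is attained, we get the finite disjoint union
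\begin{equation}\label{split}
Q_1\times Q_2\times Q_3=\bigcup_{c,j}Q_1^{c,j}\times Q_2^{c,j}\times Q_3^{c,j}.
\end{equation}
Operator products in which $Q_1,Q_2,Q_3$ each occur once split accordingly.

The next estimate is where the averaging enters.

\begin{prop}\label{three}
Let $Q_1,Q_2,Q_3$ be covariant sets with union $Q$, and let
\[
H(\xi)=(Q_1WQ_2WQ_3W)(o,o).
\]
Then for every $\Lambda\ge1$,
\[
\E\int_{J_\beta}|H|\,d\xi\lesssim
M^2\,\E\Bigl[\bigl(\Lambda^\kappa\one_{Q_1}(o)+\Lambda^{\kappa-2}\one_Q(o)\bigr)\frac{s_o}{(Mw_o)^\kappa}\Bigr].
\]
\end{prop}

\begin{proof}
Divide $Q_1$ into the parts where $Mw_x<\Lambda$ and where $Mw_x\ge\Lambda$. It is enough to treat them separately.

Suppose that $Mw_x<\Lambda$ on $Q_1$. We have $|H|\le\one_{Q_1}(o)\|W^*e_o\|\,\|W\|\,\|We_o\|$. Corollary~\ref{kato} with $w=w'=1/M$ gives
\[
\int_{J_\beta}|H|\,d\xi\lesssim\one_{Q_1}(o)M^2s_o\le\one_{Q_1}(o)M^2\Lambda^\kappa s_o(Mw_o)^{-\kappa}.
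\]

Suppose now that $Mw_x\ge\Lambda$ on $Q_1$. Apply \eqref{split} with $f_i(x)=w_x$. Fix a dyadic $w$ and an index $j$, write $S_i=Q_i^{w,j}$, and put $w'=\max(w,\Lambda/M)$. Then
\[
S_2,S_3\subset\Pi_w,\qquad S_1\subset\Pi_{w'},\qquad S_j\subset Q\cap\{x:w_x=w\}.
\]
The corresponding part of $H$ is $H_{w,j}=(S_1WS_2WS_3WS_1)(o,o)$. We claim that
\begin{equation}\label{claim}
\E\int_{J_\beta}|H_{w,j}|\,d\xi\lesssim\frac{\E[\one_{S_j}(o)s_o]}{ww'}.
\end{equation}

If $j=1$, then $H_{w,1}=0$ unless $w'=w$. Moreover,
\[
|H_{w,1}|\le\one_{S_1}(o)\,\|\Pi_wW^*e_o\|\,\|\Pi_wW\Pi_w\|\,\|\Pi_wWe_o\|,
\]
and \eqref{claim} follows from Corollary~\ref{kato} and the Cauchy--Schwarz inequality in $\xi$.

If $j=2$, put $K=S_1W$ and $L=WS_3WS_1$. By \eqref{mtp},
\begin{align*}
\E|H_{w,2}|&\le\E\sum_y|K(o,y)|\,\one_{S_2}(y)\,|L(y,o)|\\
&=\E\Bigl[\one_{S_2}(o)\sum_y|K(y,o)|\,|L(o,y)|\Bigr]
\le\E\bigl[\one_{S_2}(o)\|Ke_o\|\,\|L^*e_o\|\bigr].
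\end{align*}
Here
\[
\|Ke_o\|\le\|\Pi_{w'}We_o\|,\qquad\|L^*e_o\|\le\|\Pi_{w'}W^*\Pi_w\|\,\|\Pi_wW^*e_o\|.
\]
By Corollary~\ref{kato}, the integral of the product over $J_\beta$ is
\[
\lesssim(s_o/w')^{1/2}(ww')^{-1/2}(s_o/w)^{1/2}=s_o/(ww').
\]
If $j=3$, the same argument applies with $K=S_1WS_2W$ and $L=WS_1$. This proves \eqref{claim}.

Finally, $Mw'\ge(Mw)^{\kappa-1}\Lambda^{2-\kappa}$, so $1/(ww')\le M^2\Lambda^{\kappa-2}(Mw)^{-\kappa}$. Since $w_x=w$ on $S_j$, summing \eqref{claim} over $w$ and $j$ gives the result.
\end{proof}

Two more statements are needed. They involve only scalar sequences and are proved in Appendix~A. For $g\in\ell^1(\Z_+)$ put $\hat g(\xi)=\sum_ng(n)e^{in\xi}$ and
\[
\|g\|_M=\sum_{M\le n<2M}\Bigl(|g(n+1)-g(n)|+\frac{|g(n)|}M\Bigr).
\]

\begin{lemma}\label{interp}
For every integer $h$ with $1\le h\le M$,
\[
\|g\|_M\lesssim\frac{\one_{h<M}}h\sum_{n\le3M}|g(n)|
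+\one_{h>1}\,Mh^{\alpha-1}\int_{-\pi}^\pi|1-z|^\alpha|\hat g(\xi)|\,d\xi.
\]
\end{lemma}

For a state $x$ define
\begin{gather}
E_x(M)=M\sum_{\beta\in\cB,\ \beta\ge1/M}\frac{\beta^\alpha s_x(M,\beta)}{(Mw_x(M,\beta))^\kappa},\label{Edef}\\
\Psi_{x,M}(E)=\min\bigl(M^{\alpha-1}E,\ B_x(M)^{1-1/\alpha}E^{1/\alpha}\bigr),\qquad E\ge0.\notag
\end{gather}

\begin{lemma}\label{sum}
For every state $x$,
\[
\sum_{M=2,4,8,\dots}\Psi_{x,M}(E_x(M))\lesssim\frac1{\delta(x)}.
\]
\end{lemma}

\section{Main results}

All our bounds come from one inequality. The parameters $\mathcal S$ and $\Lambda$ in it are needed only in Section~\ref{lp}.

\begin{thm}\label{key}
Let $P$ be a stationary environment with $\E[1/\delta(o)]<\infty$. For every event $\mathcal S\subset\Omega$ and every $\Lambda\ge1$,
\begin{equation}\label{keyineq}
\E[\one_{\mathcal S}V(o)]\lesssim\Lambda^\kappa\,\E\frac{\one_{\mathcal S}}{\delta(o)}+\Lambda^{-(2-\kappa)/\alpha}\,\E\frac1{\delta(o)}.
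\end{equation}
\end{thm}

\begin{proof}
It suffices to prove \eqref{keyineq} for $\rho P$, $1/2\le\rho<1$, and then to let $\rho\to1$ and use Fatou's lemma. By Lemma~\ref{exc} we may therefore assume that $P$ has an excessive measure. Almost surely $\delta(x)>0$ for all $x$, so Section~\ref{aux} applies. Let $S=\{x:x^{-1}\omega\in\mathcal S\}$. This is a covariant set, and $\one_S(o)=\one_{\mathcal S}$.

\emph{Step 1: low frequencies.} For dyadic $M\ge2$ put
\[
b_n^M=(\Theta^3T^n)(o,o),\qquad\Sigma_M=\sum_{M\le n<2M}|b^M_{n+1}-b^M_n|.
\]
On $\T$ we have $|1-\Theta^3|\le7|A|^2$. By \eqref{dil} and \eqref{filter}, the variation of $b_n(o)-b_n^M$ over $M\le n<2M$ is
\[
\lesssim\int\min\Bigl(M|1-\zeta|,\frac1{M|1-\zeta|}\Bigr)\,d\sigma_o(\zeta).
\]
The sum of the integrands over dyadic $M$ is bounded. Hence
\begin{equation}\label{low}
V(o)\lesssim1+\sum_M\Sigma_M.
\end{equation}

\emph{Step 2: marking three points on a loop.} Fix $M$. For covariant sets $Q_1,Q_2,Q_3$ put
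\[
g_{Q_1,Q_2,Q_3}(n)=r^n\sum_{n_1+n_2+n_3=n}
\bigl(Q_1\Theta T^{n_1}Q_2\Theta T^{n_2}Q_3\Theta T^{n_3}\bigr)(o,o).
\]
The Fourier transform of this sequence is the function $H$ of Proposition~\ref{three}. With $Q=Q_1\cup Q_2\cup Q_3$, summing that proposition over $\beta$ gives
\begin{equation}\label{fourier}
M\,\E\int_{-\pi}^\pi|1-z|^\alpha|\hat g_{Q_1,Q_2,Q_3}|\,d\xi
\lesssim M^2\,\E\bigl[(\Lambda^\kappa\one_{Q_1}(o)+\Lambda^{\kappa-2}\one_Q(o))E_o(M)\bigr].
\end{equation}

A second bound comes from positivity. The moduli of the entries of $\Theta$ are at most the entries of $\Theta_+=I+A^2$. Fix $j\in\{1,2,3\}$. Replace $\Theta$ by $\Theta_+$, discard the two projections other than $Q_j$, and use \eqref{mtp} to move the root to the $j$th marked point. Since $\Theta_+$ commutes with $T$, this gives
\[
\E|g_{Q_1,Q_2,Q_3}(n)|\le\binom{n+2}2\E\bigl[\one_{Q_j}(o)\,(\Theta_+^3T^n)(o,o)\bigr].
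\]
The operator $\Theta_+^3$ is a polynomial in $T$ whose coefficients are nonnegative and add up to $8$. By \eqref{first} and \eqref{subadd},
\begin{equation}\label{pos}
\E\sum_{n\le3M}|g_{Q_1,Q_2,Q_3}(n)|\lesssim M^2\,\E[\one_{Q_j}(o)B_o(M)],\qquad j=1,2,3.
\end{equation}

The sequence we have to estimate is
\[
g(n):=g_{S,\Gamma,\Gamma}(n)=\one_{\mathcal S}\,c_nb_n^M,\qquad c_n=r^n\binom{n+2}2.
\]
For $M\le n\le2M$ we have $c_n\asymp M^2$ and $|1/c_{n+1}-1/c_n|\lesssim M^{-3}$. Therefore
\begin{equation}\label{unweight}
\one_{\mathcal S}\Sigma_M\lesssim M^{-2}\|g\|_M.
\end{equation}

\emph{Step 3: choosing a smoothing length for each state.} For $E\ge0$, let $h_x(E)$ be the largest dyadic $h\in[1,M]$ with $h^\alpha E\le B_x(M)$, and let $h_x(E)=1$ if there is none. It is nonincreasing in $E$, and for $h=h_x(E)$,
\begin{equation}\label{opt}
\one_{h<M}\frac{B_x(M)}h+\one_{h>1}h^{\alpha-1}E\le5\,\Psi_{x,M}(E).
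\end{equation}
Indeed, if $h>1$, then $h\le M$ and $h^\alpha E\le B_x(M)$, so the second term is at most $\Psi_{x,M}(E)$. If $h<M$, then $(2h)^\alpha E>B_x(M)$, so the first term is at most $4\Psi_{x,M}(E)$.

Put
\[
h'(x)=h_x(\Lambda^\kappa E_x(M)),\qquad h''(x)=h_x(\Lambda^{\kappa-2}E_x(M)),
\]
so that $h'\le h''$. Apply \eqref{split} to $S\times\Gamma\times\Gamma$ with $f_1=h'$ and $f_2=f_3=h''$. This writes $g$ as a sum of sequences $g_{h,j}=g_{Q_1,Q_2,Q_3}$, indexed by dyadic $h\in[1,M]$ and $j\in\{1,2,3\}$, for which
\[
Q_1\subset S\cap\{h'\ge h\},\qquad Q_1\cup Q_2\cup Q_3\subset\{h''\ge h\},\qquad Q_j\subset\{f_j=h\}.
\]
We apply Lemma~\ref{interp} to $g_{h,j}$ with the same $h$. Then \eqref{pos} and \eqref{fourier} give
\begin{align*}
M^{-2}\,\E\|g_{h,j}\|_M\lesssim{}&
\frac{\one_{h<M}}h\,\E\bigl[(\one_{\mathcal S}\one_{h'(o)=h}+\one_{h''(o)=h})B_o(M)\bigr]\\
&+\one_{h>1}h^{\alpha-1}\,\E\bigl[(\Lambda^\kappa\one_{\mathcal S}\one_{h'(o)\ge h}+\Lambda^{\kappa-2}\one_{h''(o)\ge h})E_o(M)\bigr].
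\end{align*}
Sum over $h$ and $j$. As $\alpha>1$, the sums over $h$ in the second line are comparable to their largest terms. By \eqref{unweight} and \eqref{opt},
\[
\E[\one_{\mathcal S}\Sigma_M]\lesssim
\E\bigl[\one_{\mathcal S}\Psi_{o,M}(\Lambda^\kappa E_o(M))\bigr]+\E\,\Psi_{o,M}(\Lambda^{\kappa-2}E_o(M)).
\]
Now $\Psi_{o,M}(\lambda E)\le\max(\lambda,\lambda^{1/\alpha})\Psi_{o,M}(E)$ for $\lambda>0$. Summing over $M$ and using Lemma~\ref{sum} and \eqref{low}, we obtain \eqref{keyineq}.
\end{proof}

Take $\mathcal S=\Omega$, $\Lambda=1$ and any admissible exponents, say $\alpha=4/3$ and $\kappa=5/3$. This gives the main result.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every stationary environment $P$ on a countable group satisfies
\[
\E\sum_{n=0}^\infty|P^{n+1}(o,o)-P^n(o,o)|\le C\,\E\frac1{P(o,o)}.
\]
\end{thm}

The two special cases from Section~\ref{prelim} give the next statement.

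\begin{cor}\label{finite}
Every finite substochastic matrix satisfies \eqref{introfin}. Every random walk on a countable group with step distribution $\mu$ satisfies $V(o)\le C/\mu(o)$.
\end{cor}

The order of the right-hand side cannot be improved. For the walk on $\Z/2\Z$ with $\mu(0)=\delta\le1/2$ we have $b_n=(1+(2\delta-1)^n)/2$, and so $V=(1-\delta)/(2\delta)$.

\begin{rem}
If $\lambda_1,\dots,\lambda_N$ are the eigenvalues of a stochastic matrix $P$, then \eqref{introfin} implies
\[
\sum_{n=0}^\infty\Bigl|\sum_{j=1}^N(1-\lambda_j)\lambda_j^n\Bigr|\le C\sum_x\frac1{P(x,x)}.
\]
This depends on cancellation between the eigenvalues. For the walk on $\Z/N\Z$ with $\mu(0)=\mu(1)=1/2$, the right-hand side is $2CN$, while $\sum_{\lambda_j\ne1}|1-\lambda_j|/(1-|\lambda_j|)$ has order $N\log N$.
\end{rem}

Holding can be replaced by a quantitative form of aperiodicity, which for random walks on groups is just aperiodicity.

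\begin{cor}\label{groups}
Let $P$ be a stationary environment such that
\[
\E\Bigl[\frac1{P^m(o,o)}+\frac1{P^{m+1}(o,o)}\Bigr]<\infty
\]
for some $m\ge1$. Then $\E V(o)<\infty$, and almost surely
\[
\sup_y\sum_{n=0}^\infty|P^{n+1}(y,x)-P^n(y,x)|<\infty\qquad\text{for all }x.
\]
In particular, if $\mu$ is a probability measure on a countable group and $\gcd\{n\ge1:\mu^{*n}(o)>0\}=1$, then the renewal sequence $(\mu^{*n}(o))_{n\ge0}$ has bounded variation.
\end{cor}

\begin{proof}
Let $V_m$ be the variation at $o$ for the stationary environment $P^m$. For $0\le j<m$ we have $b_{mn+j}(o)=\sum_yP^j(o,y)P^{mn}(y,o)$. So \eqref{offdiag}, applied to $P^m$, gives
\[
\sum_n|b_{n+m}(o)-b_n(o)|\le m(1+V_m).
\]
The same holds with $m+1$ in place of $m$. Subtracting, we get
\[
V(o)\le m+m(1+V_m)+(m+1)(1+V_{m+1}),
\]
which is integrable by Theorem~\ref{main}. The almost sure statement follows from stationarity and \eqref{offdiag}. For the last statement, note that $\{n:\mu^{*n}(o)>0\}$ is closed under addition, and so contains all large integers.
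\end{proof}

Thus $(1-z)/(1-F(z))$ has an absolutely convergent Taylor series whenever $F$ is the first return generating function of an aperiodic random walk on a countable group. None of the generic functions constructed in \cite{GT} comes from such a walk.

\begin{rem}
The group was used only through \eqref{mtp}. The proofs therefore apply to Markov chains on the unimodular random networks of \cite{AL}.
\end{rem}

\section{The variation in terms of the $L^p$-scale}\label{lp}

We now estimate the proportion of states at which the variation is large.

\begin{thm}\label{Lp}
For every $p\in[1,2)$ there is a constant $C_p$ such that
\begin{equation}\label{Lpineq}
\E\,V(o)^p\le C_p\,\delta^{-p}
\end{equation}
for every stationary environment with $P(o,o)\ge\delta>0$ almost surely. For $p>2$ there is no such constant, even for finite chains and $\delta=1/2$.
\end{thm}

\begin{proof}
Put $\nu=(2-\kappa)/\alpha$ and $q=(\kappa+\nu)/\kappa$. Since $q\to2$ as $\kappa\to1$, we can choose $\alpha$ and $\kappa$ so that $q>p$. For $\lambda>0$ let $\mathcal S=\{\delta V(o)>\lambda\}$ and $\epsilon=\PP(\mathcal S)$. If $\epsilon>0$, then Theorem~\ref{key} with $\Lambda=\epsilon^{-1/(\kappa+\nu)}$ gives
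\[
\lambda\epsilon\lesssim\Lambda^\kappa\epsilon+\Lambda^{-\nu}=2\epsilon^{1-1/q}.
\]
Hence $\PP(\delta V(o)>\lambda)\lesssim\lambda^{-q}$, and \eqref{Lpineq} follows.

In Example~\ref{ex} below, one of the $N$ states has $V\ge c\sqrt N$. The average of $V^p$ is then at least $c^pN^{p/2-1}$, which is unbounded for $p>2$.
\end{proof}

\begin{example}\label{ex}
Let $N\ge4$ and $\epsilon=N^{-1/2}$. On $\Z/N\Z$ put $P(x,x)=P(x,x+1)=1/2$ for $x\ne0$, and $P(0,0)=1-\epsilon$, $P(0,1)=\epsilon$. The first return to $0$ has generating function
\[
F(z)=(1-\epsilon)z+\epsilon z\Bigl(\frac z{2-z}\Bigr)^{N-1},
\]
so that
\[
\frac{1-F(z)}z=\frac1z-1+\epsilon\Bigl(1-\Bigl(\frac2z-1\Bigr)^{-(N-1)}\Bigr).
\]
Take $z=e^{-i\theta}$, where $\theta=2\pi/(2N-2+\sqrt N)$. Then $2/z-1=\exp(2i\theta+O(\theta^2))$ and $2(N-1)\theta=2\pi-\theta/\epsilon$. Therefore
\[
(2/z-1)^{-(N-1)}=\exp(i\theta/\epsilon+O(1/N))=1+i\theta/\epsilon+O(1/N).
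\]
The terms linear in $\theta$ cancel, and $|1-F(z)|=O(N^{-3/2})$. On the other hand, $|1-z|\asymp1/N$ and $|1-z|\le(1+V(0))\,|1-F(z)|$. It follows that $V(0)\ge c\sqrt N$ for large $N$, with an absolute constant $c>0$.
\end{example}

For a chain with $N$ states, \eqref{Lpineq} gives $V(x)^p\le C_pN\delta^{-p}$ at every state. Together with the example, this yields the following.

\begin{cor}
The supremum of $V(x)$, over all chains with $N$ states and holding probabilities at least $1/2$ and over all their states, is $N^{1/2+o(1)}$ as $N\to\infty$.
\end{cor}

\section{Remarks on $p$-functions}\label{pf}

In continuous time the return probability $t\mapsto p_t(x,x)$ is a standard $p$-function in the sense of \cite{Kingman}. Kingman \cite[pp.~75--76]{Kingman} proved that such a function has bounded variation on $[0,\infty)$ if its limit is positive, and asked about the remaining case. The answer is negative by \cite{Hawkes}, and \cite[Section~6]{GT} shows that Kingman's condition is essentially optimal. For typical states the answer is positive.

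\begin{thm}
Let $L$ be a covariant matrix on a countable group with nonnegative off-diagonal entries and $\sum_{y\ne x}L(x,y)\le-L(x,x)<\infty$ for all $x$. Let $p_t$ be the transition function of the minimal chain with rates $L$, and let $\mathcal V$ be the total variation of $t\mapsto p_t(o,o)$ on $[0,\infty)$. Then
\[
\E\,\mathcal V^p\le2^pC_p,\qquad1\le p<2.
\]
In particular, an absolute constant bounds the variation for every continuous-time random walk on a countable group, and the average variation over the states of every finite continuous-time chain.
\end{thm}

\begin{proof}
Let $L_k(x,y)=L(x,y)$ if $|L(x,x)|\le k$ and $|L(y,y)|\le k$, and let $L_k(x,y)=0$ otherwise. For $m\ge2k$ the matrix $I+L_k/m$ is a stationary environment with holding probabilities at least $1/2$, so Theorem~\ref{Lp} applies to it. As $m\to\infty$,
\[
(I+L_k/m)^{\lfloor mt\rfloor}(o,o)\to e^{tL_k}(o,o),\qquad t\ge0.
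\]
For $k\ge|L(o,o)|$, the limit is the probability that the minimal chain is at $o$ at time $t$ and has visited only states with $|L(x,x)|\le k$. This tends to $p_t(o,o)$ as $k\to\infty$. Total variation is lower semicontinuous under pointwise convergence, so two applications of Fatou's lemma finish the proof.
\end{proof}

\section{Appendix A: Technicalities}

\begin{proof}[Proof of Lemma~\ref{interp}]
By Fourier inversion and \eqref{zbound},
\[
|g(n+1)-g(n)|+\frac{|g(n)|}M\lesssim\int|1-z|\,|\hat g|\,d\xi\le M^{\alpha-1}\int|1-z|^\alpha|\hat g|\,d\xi.
\]
This settles the case $h=M$. For $h<M$ write
\begin{align*}
g(n+1)-g(n)={}&\frac{g(n+h)-g(n)}h\\
&+\frac1{2\pi}\int_{-\pi}^\pi\hat g(\xi)e^{-in\xi}(e^{-i\xi}-1)\Bigl(1-\frac1h\sum_{l<h}e^{-il\xi}\Bigr)d\xi.
\end{align*}
The product of the last two factors vanishes if $h=1$. In general its modulus is at most
\[
|1-e^{i\xi}|\min(2,h|1-e^{i\xi}|)\lesssim h^{\alpha-1}|1-z|^\alpha.
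\]
It remains to sum over $M\le n<2M$ and to use $1/M\le1/h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sum}]
We omit $x$ from the notation. Partition $\cB$ into the sets
\[
\cB^0=\{\beta:\beta D(\beta)>1/8\},\qquad\cB_d=\{\beta:D(\beta)=d,\ \beta d\le1/8\},
\]
where $d$ is dyadic. Let $E^0(M)$ and $E_d(M)$ be the corresponding parts of the sum \eqref{Edef}. The function $\Psi_M$ is increasing and concave with $\Psi_M(0)=0$. Hence it is subadditive, and the parts may be treated separately.

\emph{The set $\cB^0$.} Put $\ell=M\beta\ge1$. For $\beta\in\cB^0$ we have $Mw(M,\beta)\ge\ell/8$. Therefore
\[
\sum_M\Psi_M(E^0(M))\le\sum_MM^{\alpha-1}E^0(M)\lesssim\sum_{\ell=1,2,4,\dots}\ell^{\alpha-\kappa}\sum_\beta s(\ell/\beta,\beta).
\]
For every $t>0$,
\[
\sum_{\beta\text{ dyadic}}\min(1,\ell^2t^2/\beta^2)\min(1,\beta^2/t^2)\lesssim1+\log\ell.
\]
Taking $t=|1-\zeta|$ and integrating against $\sigma$, we get $\sum_\beta s(\ell/\beta,\beta)\lesssim1+\log\ell$. Since $\kappa>\alpha$, the contribution of $\cB^0$ is $\lesssim1$.

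\emph{A nonempty set $\cB_d$.} Put $\beta_*=\inf\cB_d\ge0$. For $\beta\in\cB_d$ we have $B(1/\beta)\le2B(d)$ by \eqref{Dprop}. So \eqref{mass}, and \eqref{subadd} with $s=1/\beta$, give
\[
s(M,\beta)\lesssim\beta B(d),\qquad B(M)\le2(1+M\beta_*)B(d).
\]
Put $u=M/d$ and $v=M\beta_*^2d$. We have $E_d(M)=0$ unless $u\ge8$. Since $2\kappa>1+\alpha$,
\begin{align*}
E_d(M)&\lesssim MB(d)\sum_{\beta\in\cB_d}\frac{\beta^{1+\alpha}}{\max(1,M\beta^2d)^\kappa}\\
&\lesssim MB(d)\,(Md)^{-(1+\alpha)/2}\max(1,v)^{(1+\alpha)/2-\kappa}.
\end{align*}
Now $M(Md)^{-(1+\alpha)/2}=d^{-\alpha}u^{-(\alpha-1)/2}$ and $(1+M\beta_*)u^{-1/2}=u^{-1/2}+v^{1/2}$. Hence
\[
B(M)^{\alpha-1}E_d(M)\lesssim\Bigl(\frac{B(d)}d\Bigr)^\alpha
\bigl(u^{-1/2}+v^{1/2}\bigr)^{\alpha-1}\max(1,v)^{(1+\alpha)/2-\kappa}.
\]
Taking the power $1/\alpha$, we obtain
\[
\Psi_M(E_d(M))\lesssim\frac{B(d)}d
\Bigl(u^{-\frac{\alpha-1}{2\alpha}}+\min\bigl(v^{\frac{\alpha-1}{2\alpha}},v^{-\frac{\kappa-\alpha}\alpha}\bigr)\Bigr),
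\]
where the minimum is $0$ if $v=0$. As $M$ runs over dyadic numbers, $u$ and $v$ run over geometric progressions with ratio $2$, and $u\ge8$. Consequently
\begin{equation}\label{oneclass}
\sum_M\Psi_M(E_d(M))\lesssim B(d)/d.
\end{equation}

\emph{Summation over $d$.} Suppose that $\cB_d$ contains some $\beta$. Then $d>\delta/4$ by \eqref{Dprop}, so $B(d)/d\le1+1/d\le5/\delta$. Also $B(8d)\le B(1/\beta)\le2B(d)$. For $d'\ge8d$, inequality \eqref{subadd} now gives
\[
\frac{B(d')}{d'}\le\frac{B(8d)}{4d}\le\frac12\,\frac{B(d)}d.
\]
Divide the $d$ with $\cB_d\ne\emptyset$ into three groups according to $\log_2d$ modulo $3$. Within each group, $B(d)/d$ is at least halved from one member to the next. The sum of \eqref{oneclass} over $d$ is therefore $\lesssim1/\delta$.
\end{proof}

\end{document}
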